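# A short proof of the Fu–Nie theorem on wild Böttcher coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Nie determined the $p$-adic radii of convergence of the Böttcher coordinates of $x^d+cx^{d+1}$ and $z^d-c$, and of their inverses, for a large range of parameters with $p\mid d$. This settled a conjecture of Salerno and Silverman. Their proof computes the valuation of every coefficient. We give a short, self-contained proof that avoids this computation. The logarithm of the Böttcher coordinate has one dominant monomial, so the radius can be read off from that of the exponential series. The argument treats both families at once and needs weaker hypotheses.

## 1. Introduction

Let $p$ be a prime. Let $v$ and $|\cdot|=p^{-v(\cdot)}$ be the valuation and absolute value of $\mathbb C_p$, with $v(p)=1$. Fix a positive multiple $d$ of $p$ and $c\in\mathbb C_p^\times$. There are unique formal series $\phi_c(x)\in x+x^2\mathbb C_p[[x]]$ and $\psi_c(z)\in z+\mathbb C_p[[1/z]]$ with

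$$\phi_c(x^d+cx^{d+1})=\phi_c(x)^d,\qquad \psi_c(z)^d-c=\psi_c(z^d).$$

The first is the Böttcher coordinate of $x^d+cx^{d+1}$ at $0$. The second, written $\varphi_c$ in [FN], is the inverse Böttcher coordinate of $f_c(z)=z^d-c$ at $\infty$. For a series $F$, the symbol $F^{-1}$ always means the compositional inverse. Put

$$\rho=p^{-1/(p-1)},\qquad \kappa=\frac1{p-1}-\frac{v(d)}{d-1},\qquad r_n=\left(\frac{|c/d^{n+1}|}{\rho}\right)^{1/d^n}\quad(n\ge0).$$

**Theorem 1.** *Let $N\ge 0$ be an integer such that*

$$v(c)<(N+1)v(d)+\kappa,\qquad\text{and}\qquad v(c)>Nv(d)+\kappa\ \text{ if }N\ge1. \tag{H}$$

*Then $r_N>1$, and the following hold.*

*(a) The maximal open disk of convergence of both $\phi_c$ and $\phi_c^{-1}$ is $\{|x|<1/r_N\}$, and $\phi_c$ is a bijective isometry of this disk.*

*(b) The maximal open disk of convergence of both $\psi_c$ and $\psi_c^{-1}$ is $\{|z|>r_N^{1/d}\}$, and $\psi_c$ is a bijective isometry of this disk.*

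### Previous results

Ingram [I] studied $p$-adic Böttcher coordinates when $p\nmid d$. For $p\mid d$, lower bounds for the radius of convergence were given by DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye [D+, Theorem 6.5] and by Salerno and Silverman [SS, Corollary 6]. For $d=p^2$ and $c=p^{j+2}$ with $j\ge0$, Salerno and Silverman conjectured that $\phi_c^{-1}$ has radius exactly $p^{-p^{-j}/(p-1)}$ [SS, Conjecture 27]. They proved the case $j=0$.

The main theorems of Fu and Nie [FN, Theorems 1.2 and 1.3] give the conclusions of Theorem 1 under either of two conditions. With $\kappa'=v((d-1)!)/(d-1)$, these are:

- **Condition A:** $N=0$, and (H) holds with $\kappa'$ in place of $\kappa$.
- **Condition B:** $N\ge1$, $d$ is a power of $p$, and (H) holds with $\kappa'$ in place of $\kappa$.

Legendre's formula gives $v(d!)\le (d-1)/(p-1)$, with equality when $d$ is a power of $p$. Hence $\kappa'\le\kappa$, with equality in that case. So each condition implies (H), and Theorem 1 contains both theorems of Fu and Nie.

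It also contains the conjecture. For $d=p^2$ and $c=p^{j+2}$ we have $\kappa=1/(p+1)$, so (H) holds with $N=\lceil j/2\rceil$, and

$$\log_p r_N=p^{-2N}\Bigl(2N-j+\frac1{p-1}\Bigr)=\frac{p^{-j}}{p-1}.$$

The proof in [FN] has three main stages. An induction over partitions finds the valuation of every coefficient of $\psi_c$. Lagrange inversion and a digit-sum argument then handle the inverse. A second induction transfers the valuations to $\phi_c$. More recently, Ren [Re] obtained the radius of $\phi_c^{-1}$ for odd $p$, $d=p^e$ with $e\ge 2$, and $c=p^{j+e}$, together with finer congruences. That proof also analyses the individual coefficients, using base-$p$ digits and carries. These are the only earlier proofs I know of.

### What is new

The main contribution is the proof in Sections 2 and 3. It uses no coefficient recursion, partitions or Lagrange inversion, and its only arithmetic input is the usual estimate for $|k!|$. It also explains the hypothesis: (H) says exactly that $r_N$ is the unique largest term of the sequence $(r_n)$.

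As a by-product, $d$ need not be a power of $p$ when $N\ge1$. Section 4, which is not needed for Theorem 1, covers all remaining $c\neq0$ when $d$ is not a power of $p$. It also reproves the non-conjugacy theorem [FN, Theorem 1.7]. We neither use nor recover the valuations of individual coefficients found in [FN] and [Re].

The tools are classical. Formula (3) below is the logarithm of the usual limit formula for the Böttcher coordinate [M, §9]. Factoring an exponential to study its convergence is familiar from the Artin–Hasse and Dwork exponentials [Ro, Chapter 7].

## 2. Two lemmas on power series

For $F=\sum a_kx^k\in\mathbb C_p[[x]]$ and $s>0$, let $\|F\|_s=\sup_k|a_k|s^k\in[0,\infty]$, and let $\operatorname{rad}F$ be the radius of convergence of $F$.

This norm is nondecreasing in $s$, submultiplicative and ultrametric. The ultrametric inequality also holds for $x$-adically convergent infinite sums. Hence

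$$\|F\circ J\|_s\le\|F\|_s\qquad\text{if }J(0)=0\text{ and }\|J\|_s\le s. \tag{1}$$

If $\|F\|_s<\infty$, then $\operatorname{rad}F\ge s$. On the interval $0<s<\operatorname{rad}F$, the function $s\mapsto\|F\|_s$ is continuous, because $|a_k|s^k\to0$ locally uniformly there.

By Legendre's formula, $|k|\ge|k!|\ge\rho^{k-1}$ for $k\geq1$, and $|k!|=\rho^{k-1}$ when $k$ is a power of $p$. So the exponential series has radius exactly $\rho$, and

$$\|e^H-1\|_s\le\rho\qquad\text{if }H(0)=0\text{ and }\|H\|_s\le\rho. \tag{2}$$

For $F=x+O(x^2)$, write $\delta_s(F)=\|F/x-1\|_s$.

**Lemma 2.** *Let $F=x+O(x^2)$ satisfy $\delta_R(F)<1$. Let $F^*$ be either $F^{-1}$ or $x^2/F$. Then:*

*(i) $\delta_R(F^*)<1$. In particular, $F$ and $F^*$ both have radius at least $R$.*

*(ii) $\operatorname{rad}F>R$ if and only if $\operatorname{rad}F^*>R$.*

*(iii) $F$ is a bijective isometry of $\{|x|<R\}$.*

*Proof.* Write $F=x+H$ and $\varepsilon=\delta_R(F)$, so that $\|H\|_R=\varepsilon R$.

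(i) For $x^2/F=x\sum_{j\ge0}(-H/x)^j$ this is clear. Since $H=O(x^2)$, the series $F^{-1}$ is the $x$-adic limit of the iteration $J_0=x$, $J_{j+1}=x-H\circ J_j$. By (1) and induction, $\|J_j-x\|_R\le\varepsilon R$ for all $j$. So $\delta_R(F^{-1})\le\varepsilon$.

(ii) If $\operatorname{rad}F>R$, continuity gives $\delta_S(F)<1$ for some $S>R$. Part (i), applied at $S$, gives $\operatorname{rad}F^*\ge S$. The converse follows because $F^{**}=F$.

(iii) For $|x|,|y|<R$ we have $|x^k-y^k|\le R^{k-1}|x-y|$. So $|H(x)-H(y)|\le\varepsilon|x-y|$, and $F$ is an isometry fixing $0$. For $|y|<R$, the map $x\mapsto y-H(x)$ is a contraction of the complete space $\{|x|<R\}$. Its fixed point solves $F(x)=y$. ∎

**Lemma 3.** *Let $M$ be a nonconstant monomial with $\|M\|_R=\rho$. Let $E$ satisfy $E(0)=0$ and $\|E\|_S\le\rho$ for some $S>R$. Then $F=xe^{M+E}$ satisfies $\delta_R(F)\le\rho$ and $\operatorname{rad}F=R$.*

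*Proof.* By (2), $\delta_R(F)\le\rho$, so $\operatorname{rad}F\ge R$. Also by (2), $\operatorname{rad}e^{-E}\ge S$. If $\operatorname{rad}F>R$, then $e^M=(F/x)e^{-E}$ would have radius greater than $R$. But the exponential series has radius $\rho$ and $\|M\|_R=\rho$, so $e^M$ has radius exactly $R$. ∎

## 3. Proof of Theorem 1

In the coordinate $x=1/z$, the map $f_c$ becomes $x^d/(1-cx^d)$. To treat both parts together, set

$$\text{(a)}\quad G=x^d(1+cx),\ \ m=1;\qquad\qquad\text{(b)}\quad G=\frac{x^d}{1-cx^d},\ \ m=d.$$

In both cases

$$\ell:=\log(G/x^d)=cx^m\Bigl(1+\sum_{k\ge2}\pm\frac{(cx^m)^{k-1}}{k}\Bigr).$$

**Step 1: take logarithms.** Write $B=xe^L$ with $L\in x\mathbb C_p[[x]]$. The Böttcher equation $B\circ G=B^d$ is equivalent to the linear equation $L=(\ell+L\circ G)/d$. Iterating shows that its unique solution is the $x$-adically convergent sum

$$L=\sum_{n\ge0}L_n,\qquad L_n=\frac{\ell\circ G^{\circ n}}{d^{n+1}}. \tag{3}$$

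The lowest term of $L_n$ is $M_n=cx^{md^n}/d^{n+1}$. By the definition of $r_n$, this monomial has norm $\rho$ at the radius $R_n:=r_n^{-1/m}$.

**Step 2: find the dominant monomial.** From $d^n\log_pr_n=(n+1)v(d)-v(c)+\frac1{p-1}$ we get

$$d^{n+1}\log_p(r_n/r_{n+1})=(d-1)\bigl((n+1)v(d)+\kappa-v(c)\bigr).$$

By (H), this is negative for $n<N$ and positive for $n\ge N$. Hence

$$R_0>\dots>R_N<R_{N+1}<R_{N+2}<\cdots.$$

Put $R=R_N$. Since $R_n\to1$, we have $R<1$, that is, $r_N>1$.

We also have $\|M_N\|_R=\rho$ and $|c|R^m/\rho\le|c|R_0^m/\rho=|d|<1$. So we can choose $S\in(R,1)$ close enough to $R$ that

$$\theta:=\frac{|c|S^m}{\rho}<1,\qquad \theta\,\|M_N\|_S\le\rho,\qquad \|M_n\|_S\le\rho\ \text{ for all }n\ne N. \tag{4}$$

The last condition only requires $S\le R_{N+1}$ and, if $N\geq 1$, $S\le R_{N-1}$.

**Step 3: bound everything else.** Let

$$\Gamma=\{1+H:\ H(0)=0,\ \|H\|_S\le\theta\}.$$

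This set is closed under multiplication, and its elements have norm $1$ at $S$. We have $G\in x^d\Gamma$, because $\|cx^m\|_S\le\theta$. We have $\ell\in cx^m\Gamma$, because $|k|\ge\rho^{k-1}$ gives $\|(cx^m)^{k-1}/k\|_S\le\theta^{k-1}$.

Since $\|G\|_S=S^d\le S$, inequality (1) shows that $F\mapsto F\circ G$ maps $\Gamma$ into itself. It therefore maps $x^k\Gamma$ into $x^{kd}\Gamma$ for every $k\ge0$. By induction, $L_n\in M_n\Gamma$ for all $n$. Now (4) gives $\|L_N-M_N\|_S\le\rho$, and $\|L_n\|_S\le\rho$ for $n\ne N$. Summing, we obtain

$$B=xe^{M_N+E}\qquad\text{with }E(0)=0,\ \ \|E\|_S\le\rho. \tag{5}$$

**Step 4: conclude.** By Lemma 3, $\delta_R(B)<1$ and $\operatorname{rad}B=R$. By Lemma 2, the same holds for $B^{-1}$, and both series are bijective isometries of $\{|x|<R\}$. In case (a) we have $B=\phi_c$ and $R=1/r_N$, so (a) is proved.

In case (b) we have $1/R=r_N^{1/d}$ and, with $x=1/z$,

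$$\psi_c(z)=\frac1{B^{-1}(x)},\qquad \psi_c^{-1}(z)=\frac1{B(x)}.$$

Let $F$ be $B$ or $B^{-1}$. By Lemma 2, $x^2/F$ has radius exactly $R$. So both Laurent series have maximal open disk of convergence $\{|z|>1/R\}$. Finally, $F$ is a bijective isometry of $\{0<|x|<R\}$ with $|F(x)|=|x|$, and so

$$\left|\frac1{F(x)}-\frac1{F(y)}\right|=\frac{|x-y|}{|xy|}=\left|\frac1x-\frac1y\right|.$$

Thus $\psi_c$ is a bijective isometry of $\{|z|>1/R\}$. This proves (b). ∎

## 4. Two complements

### The excluded parameters

Hypothesis (H) holds for some $N$ unless $v(c)=(N+1)v(d)+\kappa$ for some $N\ge0$. At these values the conclusion can fail. For $p=d=c=2$, the series $\psi_c(z)=z+1/z$ converges for all $z\neq0$ [FN, Remark 1.5]. Such a failure requires $d$ to be a power of $p$.

**Proposition 4.** *If $d$ is not a power of $p$, the conclusions of Theorem 1 also hold when $v(c)=(N+1)v(d)+\kappa$.*

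*Proof.* Now the minimum $R<1$ of the $R_n$ is attained exactly at $N$ and $N+1$. Treating both indices as $N$ was treated in Steps 2 and 3 gives $B=Fe^E$, where $F=xe^{M_N+M_{N+1}}$ and $\|E\|_S\le\rho$ for some $S>R$. By (2), $\delta_R(B)$ and $\delta_R(F)$ are at most $\rho$.

Choose a $d$-th root of unity $\zeta\ne1$ of order prime to $p$, so that $|\zeta-1|=1$. Choose $\xi$ with $\xi^{md^N}=\zeta$. Then

$$F(\xi x)/F(x)=\xi\, e^{(\zeta-1)M_N},$$

and the right side has radius exactly $R$.

If $\operatorname{rad}B>R$, then $F=Be^{-E}$ has radius greater than $R$, and so does $x^2/F$ by Lemma 2. The left side then has radius greater than $R$, a contradiction. Hence $\operatorname{rad}B=R$, and the rest of Step 4 applies. ∎

### Basins of infinity

The next statement is [FN, Theorem 1.7], with (H) in place of Conditions A and B.

**Theorem 5.** *Suppose that $c_2$ satisfies (H), that $|c_1|\le1$, and that $|c_1^{d-1}-c_2^{d-1}|=|c_2|^{d-1}$. Then $f_{c_1}$ and $f_{c_2}$ are not analytically conjugate on their basins of infinity.*

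*Proof.* The basin of $f_{c_1}$ is $\{|z|>1\}$. A conjugacy $\Phi$ would be a Laurent series, convergent and injective there, with $\Phi\circ f_{c_1}=f_{c_2}\circ\Phi$.

We first normalize $\Phi$. It sends escaping orbits to escaping orbits, so it has a term of positive degree. Suppose it had a term of degree at least $2$. Then a single term $az^j$ with $j\ge2$ would dominate on some large circle $|z|=s$ with $s\in|\mathbb C_p^\times|$. By the Newton polygon, each $w$ with $|w|=|a|s^j$ would have $j$ preimages on that circle, counted with multiplicity. These are distinct for all but finitely many $w$, contradicting injectivity.

So $\Phi=\omega z+O(1)$ with $\omega\neq0$, and comparing leading terms gives $\omega^{d-1}=1$. Replacing $(\Phi,c_2)$ by $(\Phi/\omega,c_2/\omega)$ preserves the hypotheses, so we may assume $\omega=1$. The hypothesis forces $|c_1|\le|c_2|$. Since then $|c_1^{d-1}-c_2^{d-1}|\le|c_1-c_2||c_2|^{d-2}$, it also forces $|c_1-c_2|=|c_2|$.

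Take $R$ and $S$ from case (b) of Section 3 for $c=c_2$, and put $k=d^{N+1}$. Let $B_i$ be the Böttcher coordinate of $x^d/(1-c_ix^d)$. Step 3 uses only the bounds (4), which persist when $|c|$ decreases. Hence

$$B_i=x\exp(c_ix^k/k+E_i),\qquad \|E_i\|_S\le\rho,\qquad \delta_R(B_i)\le\rho\qquad(i=1,2).$$

Let $T(x)=1/\Phi(1/x)$. Uniqueness of the Böttcher coordinate gives $B_1=B_2\circ T$. So $T=B_2^{-1}\circ B_1$, and $\delta_R(T)<1$ by Lemma 2(i) and (1). The series $x^2/T=x^2\Phi(1/x)$ has radius at least $1>R$. Therefore $\operatorname{rad}T>R$ by Lemma 2(ii).

Put $D=c_2(T^k-x^k)/k$. Then $\|D\|_R\le\rho\,\delta_R(T)<\rho$. By continuity, after moving $S$ closer to $R$, we have $\delta_S(T)<1$ and $\|D\|_S\le\rho$. The identity $B_1=B_2\circ T$ now reads

$$T=x\exp\bigl((c_1-c_2)x^k/k+E\bigr),\qquad E=E_1-E_2\circ T-D,$$

and $\|E\|_S\le\rho$ by (1). Since $|c_1-c_2|=|c_2|$, Lemma 3 gives $\operatorname{rad}T=R$. This is a contradiction. ∎
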